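\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}
\title{Counting the Embeddings of a Graph in a Fixed Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of embeddings of a graph of size $n$ in the orientable surface of genus $g$ can be found in time $2^{g^{O(1)}}n^{O(1)}$, with no assumption on connectivity, degrees or treewidth. In particular, embeddings in any fixed orientable surface can be counted in polynomial time, which appears to be new already for the torus. The proof uses contraction in packaged ribbon graphs to obtain a product formula for the low-order terms of the genus polynomial, and a recursion for the factors. We also show that the whole genus polynomial is \#P-hard to compute for planar graphs of maximum degree three.
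\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sint}

To set the scene, we recall what is known about embedding a graph in a given surface. The cellular embeddings of a connected graph $G$ in oriented surfaces correspond to its rotation systems. (See~\cite{MT} for background.) They are enumerated by the \emph{genus polynomial} of Gross and Furst~\cite{GF},
\begin{equation}\label{gp}
\Gamma(G;x):=\sum_{\rho}x^{\gamma(\rho)}=\sum_{g\geq 0}a_g(G)\,x^g,
\end{equation}
where $\rho$ ranges over the rotation systems of $G$ and $\gamma(\rho)$ is the genus. Deciding whether one of $a_0(G),\ldots,a_g(G)$ is non-zero is NP-complete when $g$ is part of the input~\cite{Th89}. For each fixed $g$, however, it can be done in linear time, by a theorem of Mohar~\cite{Mo99} (see also~\cite{KMR}). For the sphere more is true, as the number $a_0(G)$ itself can be computed in polynomial time~\cite{Cai,Sta}.

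\medskip

Our concern here is the counting counterpart of Mohar's theorem: \emph{for fixed $g\geq1$, can $a_g(G)$ be computed in polynomial time?} As far as we know, this has remained open for every $g\geq 1$. The existing results restrict either the graph or the embeddings. Gross~\cite{Gr} computes $\Gamma(G;x)$ when both the treewidth and the degrees are bounded. Enami~\cite{En} counts the embeddings of 3-connected cubic planar graphs in the projective plane, torus and Klein bottle, and the genus of embeddings of cubic graphs has recently been studied further in~\cite{CM,Ul}. The polyhedral embeddings in a fixed surface are bounded in number and can be listed~\cite{KM,MR}.

The general problem presents three difficulties. The embeddings cannot be listed, since even a 4-connected planar graph can have exponentially many in the torus~\cite{Mo24}. Next, decision algorithms discard an ``irrelevant'' vertex from the middle of a large planar region, but for counting such a vertex is not irrelevant, since a handle can be placed next to it. Finally, a cut vertex or a 2-cut may separate many subgraphs, and these can be permuted and nested in factorially many ways.

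Our approach comes from Moffatt and Thompson's work on the surface Tutte polynomial~\cite{MoTh}, which builds on~\cite{HM}. Contracting edges of a ribbon graph loses topological information. They retain it by passing to \emph{packaged ribbon graphs}, in which the vertices are partitioned into weighted blocks, and on this larger class they obtain a full deletion-contraction recursion. We use the same enlargement to replace a connected part of an embedded graph by a single block. When the genus is small, the blocks that arise are very restricted, and this is what makes counting possible.

We answer the question above in the affirmative, and with an exponent that is independent of $g$ (Theorem~\ref{main}). Packaged ribbon graphs are reviewed in Section~\ref{spack}. In Section~\ref{sprod} we show that, modulo $x^{g+1}$, deleting the deep interior of a planar region changes $\Gamma(G;x)$ by an explicit product of genus polynomials of thin planar graphs and their inverses (Corollary~\ref{prod}). In Section~\ref{srec} we give a recursion for $a_0(G),\ldots,a_g(G)$ that is efficient when the treewidth is bounded (Theorem~\ref{tw}). Section~\ref{smain} combines the two, and shows that a bound on $g$ is needed even for planar graphs (Theorem~\ref{hard}). We treat orientable surfaces only.

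Several other ingredients have precedents. The layering in Section~\ref{sprod} is Baker's~\cite{Ba}, and the shape of the product formula is that of the finite lattice method~\cite{dNE}. Dynamic programming over partial embeddings is used in~\cite{Gr,KMR,KP}. Pruning leaves and collapsing parallel paths to reach a bounded structure is familiar from map enumeration~\cite{CMS}.

\section{Packaged ribbon graphs}\label{spack}

This section fixes our notation and describes the part of the theory of~\cite{MoTh} that we need.

\subsection{Ribbon graphs and rotation systems}

A \emph{rotation system} of a graph $G=(V,E)$ assigns to each vertex a cyclic order of its incident half-edges. It determines an oriented \emph{ribbon graph}, with a disc for each vertex and a band for each edge. The boundary components of the ribbon graph are its \emph{faces}, and a \emph{corner} is the gap between two consecutive half-edges at a vertex. The genus of a disconnected surface is the sum of the genera of its components. Thus~\eqref{gp} makes sense for all graphs, is multiplicative over components, and equals $1$ for edgeless graphs.

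A rotation system $\rho$ restricts to a rotation system $\rho|H$ of each subgraph $H$, and $\gamma(\rho|H)\leq\gamma(\rho)$. Reversing all rotations in a component preserves the genus. Subdividing an edge does not change $\Gamma(G;x)$, so we may assume that our input graphs are simple.

A set $Z\subseteq V$ is \emph{connected} if it induces a connected subgraph $G[Z]$. A \emph{leg} of $Z$ is an edge with exactly one end in $Z$, and $N(Z)$ is the set of ends of legs outside $Z$. The \emph{size} of $G$ is $|V|+|E|$.

\subsection{Blocks and contraction}

\begin{definition}
A \emph{packaged ribbon graph} is an oriented ribbon graph $\bH$ with a partition of its vertices into \emph{blocks}, and a \emph{weight} $h(B)\in\mathbb{N}_0$ for each block $B$. Its \emph{surface} is obtained by replacing the discs of each block $B$ by one connected oriented surface of genus $h(B)$ with the same $|B|$ boundary circles. Its \emph{genus} is the genus of this surface.
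\end{definition}

The weight used in~\cite{MoTh} corresponds to $2h(B)+|B|-1$. That paper also partitions the faces, which we do not need to do. An ordinary ribbon graph is packaged by making each vertex a block of weight $0$.

Put $\chi(B):=2-2h(B)-|B|$. If the surface is connected and has genus $\gamma$, and $\bH$ has $m$ edges and $f$ faces, then Euler's formula reads
\begin{equation}\label{euler}
2-2\gamma=\sum_B\chi(B)-m+f.
\end{equation}
Comparing this with Euler's formula for $\bH$ shows that if $\bH$ is connected, or if every block is a single vertex, then
\begin{equation}\label{add}
\gamma=\gamma(\bH)+\sum_B\bigl(h(B)+|B|-1\bigr).
\end{equation}

\begin{definition}
Let $Z$ be a set of blocks whose surfaces, together with the edges having both ends in $Z$, form a connected surface $S$. \emph{Contracting} $Z$ replaces these blocks and edges by a single block. Its weight is the genus of $S$, and its vertices are the boundary circles of $S$ that meet a leg of $Z$.
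\end{definition}

This amounts to contracting the edges inside $Z$ by the rules of~\cite{MoTh} and then discarding isolated vertices. On the level of surfaces it only caps off some boundary circles. Hence \emph{contraction preserves the genus, and contracting in stages gives the same result as contracting all at once.} The new block is described by its weight and by a permutation of the legs, whose cycles are the rotations at its vertices. We allow \emph{free legs}, which are half-edges with no other end. If there are no legs at all, only the weight is recorded.

\section{A product formula for the genus polynomial}\label{sprod}

Throughout this section $G$ is a connected simple graph with a fixed cellular \emph{reference embedding} in a closed orientable surface $\Sigma$, and $\Delta\subset\Sigma$ is a closed disc bounded by a cycle of $G$. We divide $\Delta$ into levels and show that, in the low-order terms of $\Gamma(G;x)$, distant levels do not interact.

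\subsection{Levels}

Two vertices are \emph{cofacial} if they lie on a common face of the reference embedding. Vertices that are not in the interior of $\Delta$ have \emph{level} $0$. Inductively, a vertex has level $j+1$ if it has no smaller level and is cofacial with a vertex of level $j$. The levels of cofacial vertices, and so of adjacent ones, differ by at most one. For $0\leq s\leq t\leq\infty$, let $G_{s,t}$ be the subgraph induced by the levels from $s$ to $t$, and write $\Gamma_{s,t}:=\Gamma(G_{s,t};x)$.

\begin{lemma}\label{levels}
Let $j\geq1$ and let $Z$ be the vertex set of a component of $G_{j+1,\infty}$.
\begin{enumerate}
\item Some cycle $C_Z$ of $G_{j,j}$ contains $N(Z)$.
\item For each $t\geq j+1$, the vertices of $Z$ of level at most $t$ form a non-empty connected set.
\end{enumerate}
Furthermore, $G_{0,t}$ is connected for $t\geq2$, and for $1\leq s\leq t<\infty$ the graph $G_{s,t}$ is planar and has treewidth at most $3(t-s)+2$.
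\end{lemma}

\begin{proof}
Let $U$ be the set of faces all of whose vertices have level at least $j$. These lie in the interior of $\Delta$ and include every face incident with $Z$. The edges with exactly one side in $U$ have both ends at level $j$. They meet each vertex an even number of times, so they split into cycles. A generic curve in $\Delta$ from $Z$ to $\partial\Delta$ crosses these edges an odd number of times, so one of the cycles, $C_Z$, encloses $Z$. A sequence of cofacial vertices from the inside of $C_Z$ to level $0$ must meet $C_Z$, so every vertex strictly inside $C_Z$ has level greater than $j$. The vertices of $N(Z)$ have level $j$ and are not outside $C_Z$. Hence they lie on it.

For the second item, first take $t=j+1$. Let $O$ be the outer face of the plane graph $G[Z]$, that is, the component of $\Sigma\setminus G[Z]$ containing $C_Z$. It contains every vertex of level at most $j$, so each vertex of $Z$ of level $j+1$ lies on its boundary. Conversely, a vertex $w$ on the boundary of $O$ is incident with a face of $G$ inside $O$. This face is not all of $O$, so its boundary walk leaves $G[Z]$ and contains a vertex of $N(Z)$. Thus $w$ has level $j+1$. The boundary of $O$ is connected, which settles this case.

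Now let $t\geq2$ and consider a path whose ends have level at most $t$. Each maximal subpath in $G_{t,\infty}$ begins and ends at level $t$, and by the case just proved it can be rerouted within level $t$. This gives the second item in general, and also shows that $G_{0,t}$ is connected.

Finally, for $s\geq1$ the graph $G_{s,t}$ is drawn in $\Delta$, and each of its levels lies on the outer face once the earlier levels are deleted. So it is $(t-s+1)$-outerplanar, and $k$-outerplanar graphs have treewidth at most $3k-1$~\cite{Bo98}.
\end{proof}

By the lemma, the components of $G_{j+1,t}$ correspond to those of $G_{j+1,\infty}$, and have the same legs to level $j$. We use the same letter $Z$ for both, and fix a choice of $C_Z$. A cyclic order of the legs of $Z$ is \emph{compatible} if it lists them according to their ends along $C_Z$, in one of the two directions. Legs with a common end may be listed in any order among themselves.

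\begin{definition}
Let $\rho$ be any rotation system of $G_{s,t}$, and let $j\geq1$ with $s\leq j<t$. Level $j$ is \emph{good} for $\rho$ if contracting each component $Z$ of $G_{j+1,t}$ gives a block that has a single vertex, with a compatible rotation. Otherwise it is \emph{bad}.
\end{definition}

Whether level $j$ is good depends only on the rotations at levels greater than $j$.

\begin{lemma}\label{bad}
At most $\gamma(\rho)$ levels are bad for $\rho$.
\end{lemma}

\begin{proof}
It is enough to show that $\gamma(\rho|G_{j,t})>\gamma(\rho|G_{j+1,t})$ when level $j$ is bad. Choose a component $Z$ that violates the definition, and let $K$ consist of $G[Z]$, its legs and $C_Z$. Contracting $Z$ in $K$ gives a block $B$ of weight $\gamma(\rho|G[Z])$, and a connected underlying ribbon graph $\bH$. By~\eqref{add},
\[\gamma(\rho|K)-\gamma(\rho|G[Z])=|B|-1+\gamma(\bH).\]
If this were zero, then $\bH$ would be a plane graph consisting of $C_Z$ and one further vertex, and the rotation at that vertex would be compatible. So it is positive. The disjoint union of $K$ and the other components of $G_{j+1,t}$ is a subgraph of $G_{j,t}$, and the claim follows.
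\end{proof}

\subsection{An exchange identity}

\begin{theorem}\label{exch}
If $0\leq s\leq s'<t'<t\leq\infty$ and $s'\geq1$, then
\[\Gamma_{s,t}\,\Gamma_{s',t'}\equiv\Gamma_{s,t'}\,\Gamma_{s',t}\pmod{x^{t'-s'}}.\]
\end{theorem}

\begin{proof}
Each side enumerates pairs of rotation systems by total genus. By Lemma~\ref{bad}, a pair for which none of the levels $s',\ldots,t'-1$ is good for both members has total genus at least $t'-s'$, and can be ignored. Classify the other pairs by the largest level $j<t'$ that is good for both members, and by two sets $J$ and $J'$. These are the sets of levels strictly between $j$ and $t'$ that are good for the member with upper index $t$, and for the member with upper index $t'$, respectively. The only condition on $J$ and $J'$ is that they are disjoint.

Fix $j$. For $p\in\{s,s'\}$ and $q\in\{t,t'\}$, let $X(p,q,J)$ be the sum of $x^{\gamma(\rho)}$ over the rotation systems of $G_{p,q}$ for which level $j$ is good and $J$ is the set of good levels strictly between $j$ and $t'$. We need
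\[X(s,t,J)\,X(s',t',J')=X(s,t',J')\,X(s',t,J).\]
This will follow if $X(p,q,J)$ is the product of a factor depending only on $p$ and a factor depending only on $(q,J)$.

Let $\Omega$ be the set of families $\omega=(\omega_Z)$ consisting of a compatible cyclic order for each component $Z$ of $G_{j+1,\infty}$. Replacing each $Z$ in $G_{p,q}$ by a single vertex gives a graph that does not depend on $q$. Let $O_p(\omega)$ be the sum of $x^{\gamma}$ over its rotation systems that have rotations $\omega$ at the new vertices. Let $I_{q,J}(\omega)$ be the sum of $x^{\gamma(\rho|G_{j+1,q})}$ over the choices of rotations at levels $j+1,\ldots,q$ for which each $Z$ contracts to a single vertex with rotation $\omega_Z$, and for which $J$ is as above. By~\eqref{add},
\[X(p,q,J)=\sum_{\omega\in\Omega}O_p(\omega)\,I_{q,J}(\omega).\]

Two groups act on $\Omega$. The first permutes the legs of each $Z$ that have a common end at level $j$. These legs become parallel edges when $Z$ is replaced by a vertex, so $O_p$ is invariant under this group. The second reverses any chosen set of the orders $\omega_Z$. Reversing all rotations in $Z$ reverses $\omega_Z$, and preserves both the genus and the set of good levels, so $I_{q,J}$ is invariant under this group. The two actions commute, and together they are transitive on $\Omega$. For $\theta$ in the first group and $\varepsilon$ in the second, we therefore have
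\[X(p,q,J)=\sum_{\omega}O_p(\theta\omega)\,I_{q,J}(\theta\omega)=\sum_{\omega}O_p(\omega)\,I_{q,J}(\varepsilon\theta\omega).\]
Averaging over $\theta$ and $\varepsilon$ gives
\[X(p,q,J)=\frac{1}{|\Omega|}\Bigl(\sum_\omega O_p(\omega)\Bigr)\Bigl(\sum_\omega I_{q,J}(\omega)\Bigr),\]
which has the required form.
\end{proof}

For $s\geq1$ the graph $G_{s,t}$ is planar, so $\Gamma_{s,t}$ has non-zero constant term and is invertible in $\mathbb{Q}[[x]]$.

\begin{corollary}\label{prod}
For every $g\geq0$,
\[\Gamma(G;x)\equiv\Gamma_{0,g+2}\prod_{i\geq1}\frac{\Gamma_{i,i+g+2}}{\Gamma_{i,i+g+1}}\pmod{x^{g+1}}.\]
\end{corollary}

\begin{proof}
Theorem~\ref{exch} with $(s,s',t',t)=(i,i+1,i+g+2,\infty)$ gives
\[\Gamma_{i,\infty}\equiv\frac{\Gamma_{i,i+g+2}}{\Gamma_{i+1,i+g+2}}\,\Gamma_{i+1,\infty}\pmod{x^{g+1}}.\]
Apply this for $i=0,1,\ldots$ until $G_{i+1,\infty}$ is empty.
\end{proof}

\section{A recursion for graphs of bounded treewidth}\label{srec}

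We now build up the rotation systems of a graph one vertex at a time, remembering only the block to which the finished part contracts. We first study the packaged ribbon graphs that describe a single step.

\subsection{Pictures}

\begin{definition}
A \emph{picture} is a packaged ribbon graph with connected surface, whose blocks are divided into named \emph{hubs} and unnamed \emph{packets}, such that:
\begin{enumerate}
\item each hub is a single vertex of weight $0$, and carries a linear order of its edges that closes up to its rotation;
\item every edge joins a hub to a packet, and no vertex of a packet is isolated;
\item no two edges that are consecutive in the linear order at a hub go to the same packet.
\end{enumerate}
\end{definition}

The corner between the last and first edges at a hub is its \emph{outer corner}. The \emph{degree} of a packet is the number of its edges. A packet consisting of a single vertex of weight $0$ is a \emph{leaf} if it has degree one, and is \emph{plain} if it has degree two. Two distinct plain packets are \emph{parallel} if their edges can be named $\alpha,\alpha'$ and $\beta,\beta'$ so that, in the linear orders, $\beta$ immediately follows $\alpha$, and $\alpha'$ immediately follows $\beta'$. Equivalently, these four edges bound a face that uses no outer corner. A picture is \emph{reduced} if it has no parallel packets.

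\begin{lemma}\label{small}
Suppose that a picture has genus at most $g$, has $p$ hubs, and has at most $q$ leaves. Then the packets that are not plain have total degree at most $12g+9p+4q$. If the picture is reduced, it has at most $36g+30p+11q$ edges.
\end{lemma}

\begin{proof}
We may assume that there is an edge. A face $F$ has equally many corners at hubs and at packets, say $\ell(F)$ of each. If the genus is $\gamma$, then~\eqref{euler} rearranges to
\[\sum_F\bigl(\ell(F)-2\bigr)+\sum_{\text{packets }B}\bigl(\deg B-2\chi(B)\bigr)=4\gamma+2p-4.\]
The only negative terms come from leaves and from faces with $\ell(F)=1$, and they equal $-1$. Such a face uses an outer corner, by the third condition, so there are at most $p$ of them. The positive terms therefore sum to at most $\Lambda:=4g+3p+q$.

The term of a packet vanishes only if the packet is plain. When it is positive, it is at least one third of the degree. So the packets that are not plain have total degree at most $3\Lambda+q$, which is the first claim. In the same way, the sum of $\ell(F)$ over the faces with $\ell(F)\neq2$ is at most $3\Lambda+p$.

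Now suppose that the picture is reduced. A corner of a plain packet lies on a face with $\ell(F)\neq2$, or on a face with $\ell(F)=2$ whose other packet is not plain, or on a face with $\ell(F)=2$ that uses an outer corner. There are at most $3\Lambda+p$, $3\Lambda+q$ and $2p$ corners of these three kinds. The number of edges equals the number of corners at packets, and so is at most $9\Lambda+3p+2q=36g+30p+11q$.
\end{proof}

A plain packet has two corners, so it is parallel to at most two others. As the orders at the hubs are linear, parallelism has no cycles. The plain packets thus fall into maximal \emph{bands}. A band consists of packets with edges $\alpha_i,\alpha_i'$, for $1\leq i\leq r$, such that $\alpha_1,\ldots,\alpha_r$ and $\alpha_r',\ldots,\alpha_1'$ are intervals of the linear orders. The \emph{reduction} of a picture replaces each band by one plain packet.

\begin{lemma}\label{bands}
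Reduction gives a bijection between pictures, and reduced pictures with a positive integer assigned to each plain packet. It preserves the genus. If free legs are placed in some outer corners, it also preserves the block obtained by contracting the whole picture.
\end{lemma}

\begin{proof}
The integer is the size of the band. The two intervals of a band are adjacent exactly when $\alpha_r'$ follows $\alpha_r$ or $\alpha_1$ follows $\alpha_1'$. In either case two edges of one packet are consecutive. Hence the third condition is preserved both by collapsing and by expanding bands. Two collapsed bands are parallel exactly when they had parallel end packets, so the reduction is reduced, and expansion is its inverse. Finally, the faces between the packets of a band carry no free legs, and capping them off turns the band into a disc.
\end{proof}

We also need the following count, which is a form of Kreweras's enumeration of non-crossing partitions~\cite{Kr}.

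\begin{lemma}\label{words}
Let $w_1,\ldots,w_i$ be non-empty words of total length $j$, and let $w_0$ be a word of length $D-j$, with all letters distinct. Consider the words that can be turned into $w_0$ by deleting $w_1,\ldots,w_i$ in some order, each being an interval when it is deleted. Their number is
\[M_D(i,j):=\frac{(D-j+1)\,D!}{(D-i+1)!}.\]
\end{lemma}

\begin{proof}
Append a marker and write such a word around a circle of $D+1$ labelled positions. This can be done in $D+1$ ways. We count the circular arrangements by first choosing the positions of the initial letters of $w_1,\ldots,w_i$, in $(D+1)!/(D+1-i)!$ ways. There are more than $j-i$ unchosen positions, so if $i\geq1$ the initial letter of some $w_r$ is followed by at least $|w_r|-1$ of them. These must hold the rest of $w_r$, because a non-final letter of $w_r$ is followed either by the next letter of $w_r$ or by an initial letter. Delete $w_r$ and repeat. This places all of $w_1,\ldots,w_i$. Any of the remaining $D-j+1$ positions can hold the marker, and then $w_0$ is placed too. Each such choice gives a valid arrangement.
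\end{proof}

\subsection{Configurations and their types}

Let $G=(V,E)$ be a connected simple graph with at least one edge and with a rooted tree decomposition of width at most $k$, where $k\geq1$. Order the vertices by the depth of the highest bag containing them. Define a rooted tree on $V$ as follows. Starting with $Z=V$, let $u$ be the first vertex of $Z$, put $Z_u:=Z$, and apply the same rule to each component of $G[Z]-u$ to obtain the children of $u$. Each $Z_u$ is connected and $N(Z_u)$ consists of ancestors of $u$. A vertex of $N(Z_u)$ precedes $u$ and shares a bag with a vertex of $Z_u$, so it lies in the highest bag containing $u$. Hence $|N(Z_u)|\leq k$.

\begin{definition}
A \emph{configuration} of $Z_u$ consists of
\begin{enumerate}
\item a linear order of the edges at each vertex of $Z_u$; and
\item for each $v\in N(Z_u)$, a sequence of non-empty linearly ordered sets, called \emph{chains}, that partition the legs of $Z_u$ ending at $v$.
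\end{enumerate}
Attach the legs of the $i$th chain at $v$, in order, to a new vertex $(v,i)$ instead of to $v$. Add a free leg labelled $(v,i)$ between the last and first of them. The \emph{type} of the configuration is the block, with labelled free legs, obtained by contracting the whole of the resulting ribbon graph.
\end{definition}

A chain should be thought of as a run of legs that will be consecutive at $v$. At the root there are no chains, so a configuration is a linear order at every vertex of $G$, and its type is its genus. Each rotation system arises from $\prod_v\deg v$ such configurations. We call a type \emph{plain} or a \emph{leaf} as we do for packets.

The \emph{branches} at $u$ are the sets $Z_c$, for $c$ a child of $u$, and the edges from $u$ to $N(Z_u)$. We regard each such edge as a dummy vertex with two legs and a single configuration, whose type is plain. Every branch $b$ has $u\in N(b)\subseteq N(Z_u)\cup\{u\}$. It is \emph{pendant} if $N(b)=\{u\}$. A configuration of $Z_u$ is taken apart in three steps.
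\begin{enumerate}
\item A pendant branch is \emph{removable} if its legs form an interval in the order at $u$, and it has leaf type when this interval is taken as its only chain. Delete removable branches until none is left. Deleting one never stops another from being removable, so the set of \emph{pruned} branches and the remaining \emph{pruned order} at $u$ are well defined. Each pruned branch inherits a configuration with one chain.
\item Every other branch inherits a configuration whose chains are the maximal intervals of its legs in the pruned order at $u$ and in the chains of $Z_u$. At each vertex they are numbered in order of appearance.
\item Replace each unpruned branch by its type, and each of its chains by one edge. This gives the \emph{picture at $u$}, whose hubs are $u$ and the vertices $(v,i)$. It has no leaves, since nothing removable remains.
\end{enumerate}

Given a picture with these hubs, number the edges from each packet to $u$, and to the hubs $(v,1),(v,2),\ldots$ for each $v$, in order of appearance. This gives each packet a type. The \emph{type of the picture} is obtained by putting a free leg in the outer corner of each hub $(v,i)$ and contracting everything.

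\begin{lemma}\label{bij}
A configuration of $Z_u$ has the same type as its picture. The configurations of $Z_u$ are in bijection with the following data:
\begin{enumerate}
\item a set $S$ of pendant branches, each with a configuration of leaf type;
\item a picture without leaves, with hubs as above, and a bijection from the remaining branches to its packets;
\item for each remaining branch, a configuration with the type of its packet;
\item one of the $M_D(|S|,j)$ ways of inserting the legs of the branches in $S$ into the order at $u$, where $D=\deg u$ and $j$ is the number of these legs.
\end{enumerate}
\end{lemma}

\begin{proof}
Gathering an interval of edges onto a new vertex, joined to the old vertex by one edge, does not change the surface. After doing this, a removable branch contracts to a disc on a single edge, so deleting it does not change the type. The first claim follows by contracting in stages.

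Given the data, substitute chains for the edges of the picture, and insert the branches of $S$ as in Lemma~\ref{words}. In the resulting configuration all of $S$ can be pruned. After that, the substituted chains are maximal intervals by the third condition on pictures, and nothing else is removable because the picture has no leaves. So taking the configuration apart returns the data.
\end{proof}

Fix $g\geq0$, and put
\[r:=12g+8k+9,\qquad R:=36g+30(1+kr).\]
Recursively, call a configuration of $Z_u$ \emph{admissible} if its type has weight at most $g$, the reduction of its picture has at most $R$ edges, and the configurations inherited by the sets $Z_c$, for all children $c$ of $u$, are admissible.

\begin{lemma}\label{adm}
Every configuration of $V$ of genus at most $g$ is admissible.
\end{lemma}

\begin{proof}
Such a configuration passes down a configuration to each $Z=Z_u$. The ribbon graph defining its type is obtained from that of $G$ by deleting vertices and edges and by splitting vertices along intervals. So its weight, which is also the genus of the picture at $u$, is at most $g$. We claim that $Z$ has at most $r$ chains at each $v\in N(Z)$. Then the picture at $u$ has at most $1+kr$ hubs and no leaves, and Lemmas~\ref{small} and~\ref{bands} complete the proof.

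The set $Z$ lies in some branch $b$ at $v$. If $b$ is pruned, let $G':=G[b\cup\{v\}]$. Otherwise let $G'$ be $G$ with the pruned branches at $v$ deleted. By induction down the tree, the chains of $Z$ at $v$ are the maximal intervals of its legs in the order at $v$ in $G'$.

Consider $Z$ and the components of $G'-v-Z$ that are adjacent to $v$. Delete all other vertices except $v$, and all edges between different sets in this list. For each set, gather each maximal interval of its edges at $v$ into a single edge, and contract the set together with the new vertices. This gives a picture of genus at most $g$ with the single hub $v$. The degree of the packet of $Z$ is the number of its chains at $v$.

We bound the number of leaves. At most $k-1$ of the components are adjacent to $Z$, since each of these contains a vertex of $N(Z)\setminus\{v\}$. Any other is a component of $G-v$. If it is not contained in $Z_v$ then it contains a vertex of $N(Z_v)$, so there are at most $k$ of this kind. If it is contained in $Z_v$ then it is an unpruned pendant branch at $v$, and its packet is not a leaf. Allowing for $Z$ itself, there are at most $2k$ leaves. By Lemma~\ref{small}, the packet of $Z$ is plain or has degree at most $12g+9+8k=r$.
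\end{proof}

\subsection{The recursion}

For a branch $b$ and a type $Q$, let $T_b(Q)$ be the number of admissible configurations of $b$ of type $Q$. The single configuration of a dummy vertex counts as admissible. Let $d_b$ be the number of legs of $b$ at $u$, and define
\[F_u:=\prod_{\text{branches }b\text{ at }u}\Bigl(\sum_{Q\text{ leaf}}T_b(Q)\,\lambda\mu^{d_b}+\sum_{Q\text{ plain}}T_b(Q)+\sum_{\text{other }Q}T_b(Q)\,y_Q\Bigr).\]
A branch $b$ can have plain type only if $N(b)=\{u,v\}$, where $v=u$ is allowed, and the plain type is then determined by $v$. Call it $P_v$.

Let $\bP$ be a reduced picture without leaves. Suppose that it has $m_v$ packets of type $P_v$, and $n_Q$ packets of each type $Q$ that is not plain. If $i$ branches are pruned and the picture at $u$ reduces to $\bP$, then the number $n_v$ of branches of type $P_v$ is forced. It is the number of branches with $N(b)=\{u,v\}$, minus the number of non-plain packets of $\bP$ whose types have legs at exactly the vertices $u$ and $v$, minus a further $i$ if $v=u$. Let $c(n,m)$ be the number of ways of writing $n$ as an ordered sum of $m$ positive integers, with $c(0,0)=1$.

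\begin{lemma}\label{rec}
For each type $P$ of weight at most $g$,
\begin{equation}\label{receq}
T_{Z_u}(P)=\sum_{\bP}\sum_{i,j}M_D(i,j)\prod_v n_v!\,c(n_v,m_v)\prod_Q n_Q!\;\cdot\;\Bigl[\lambda^i\mu^j\prod_Q y_Q^{n_Q}\Bigr]F_u .
\end{equation}
Here $D=\deg u$, the first sum is over the reduced pictures of type $P$ with no leaves and at most $R$ edges, and the second is over the pairs for which the displayed coefficient of $F_u$ is non-zero.
\end{lemma}

\begin{proof}
We count the data in Lemma~\ref{bij}. The coefficient of $F_u$ chooses an admissible configuration of each branch, so that $i$ branches with $j$ legs in total have leaf type and $n_Q$ have type $Q$. By Lemma~\ref{bands} there are $\prod_v c(n_v,m_v)$ pictures that reduce to $\bP$ and have $n_v$ packets of type $P_v$ for each $v$. All of them have type $P$. The orders at the hubs are linear, so a picture has no non-trivial automorphisms. There are thus $\prod_v n_v!\prod_Q n_Q!$ ways to match the unpruned branches to packets of the correct types. Finally, there are $M_D(i,j)$ ways to insert the pruned branches.
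\end{proof}

\begin{example}
Let $G$ be two triangles sharing the root $u$. There are two branches, both pendant. Each has $8$ configurations of leaf type and $8$ of plain type. Pruning both contributes $M_4(2,4)\cdot 8^2=256$ configurations of genus $0$. No picture consists of the hub $u$ and one plain packet, so exactly one branch cannot be pruned. If neither is pruned, their edges alternate at $u$, and we get $2!\cdot 8^2=128$ configurations of genus $1$. Dividing by $\prod_v\deg v=64$ gives $\Gamma(G;x)=4+2x$.
\end{example}

\begin{theorem}\label{tw}
For a graph $G$ of size $n$ and treewidth at most $k$, the polynomial $\Gamma(G;x)$ can be computed modulo $x^{g+1}$ in time $2^{(g+k)^{O(1)}}n^{O(1)}$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected and simple and has an edge. A tree decomposition of width at most $k$ can be found in time $2^{O(k^3)}n$~\cite{Bo96}. We evaluate~\eqref{receq} from the leaves of the tree to the root. An admissible configuration has at most $R$ chains and weight at most $g$. So at each vertex there are only $2^{(g+k)^{O(1)}}$ relevant types and reduced pictures, and these can be listed by brute force.

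Only the terms of $F_u$ of degree at most $R$ in the variables $y_Q$ are needed, and their degrees in $\lambda$ and $\mu$ are at most $n$. There are $2^{(g+k)^{O(1)}}n^2$ such monomials, so we can find their coefficients by multiplying in the factors one at a time. All the integers involved have polynomially many bits. By Lemma~\ref{adm}, the entry at the root for genus $g'\leq g$ is $a_{g'}(G)\prod_v\deg v$.
\end{proof}

\section{The complexity of counting embeddings}\label{smain}

To combine Corollary~\ref{prod} with Theorem~\ref{tw}, we need to find a deep disc whenever the treewidth is large. The existence of such a disc is well known~\cite{GRS,Th97}, and we include the short argument.

\begin{lemma}\label{disc}
There is a polynomial $w$, and a polynomial-time algorithm that does the following. Given a connected simple graph $G$ cellularly embedded in an orientable surface $\Sigma$ of genus at most $g$, it either finds a disc, bounded by a cycle of $G$, that contains a vertex of level at least $g+3$, or correctly reports that $G$ has treewidth at most $w(g)$.
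\end{lemma}

\begin{proof}
Measure the distance between vertices by the least number of steps between cofacial vertices. For each vertex $z$, let $U_z$ be the set of faces incident with a vertex at distance at most $g+2$ from $z$. The edges with exactly one side in $U_z$ have both ends at distance $g+3$ from $z$. The algorithm splits these edges into cycles. It then tests, by cutting and using Euler's formula, whether one of the cycles bounds a disc with $z$ in its interior. If so, $z$ has level at least $g+3$ in that disc. We show that some test succeeds when the treewidth is large.

A graph whose treewidth exceeds a certain polynomial in $l$ has an $l\times l$ grid minor~\cite{CC}. So, for a suitable polynomial $w$, a graph of treewidth greater than $w(g)$ contains a subdivided wall $W$ with $2g+1$ subwalls that are far from each other and from the perimeter, each having $g+4$ disjoint concentric cycles around a vertex. Call a brick \emph{flat} if it bounds an open disc in $\Sigma$ that is disjoint from $W$.

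Suppose that each subwall has a brick that is not flat, and cut $\Sigma$ along these $2g+1$ bricks. The rest of $W$ is connected and is adjacent to each of them. It therefore lies in one piece, which has at least $2g+1$ boundary circles. No other piece is a disc. Hence $\Sigma$ has Euler characteristic at most $1-2g$, a contradiction.

So all bricks of some subwall are flat, and they fill a closed disc. Its concentric cycles give a disc $\Delta'$ and a vertex $z$ of level at least $g+4$ in $\Delta'$. The faces of $U_z$ lie in the interior of $\Delta'$. By the parity argument in the proof of Lemma~\ref{levels}, one of the cycles tested for $z$ encloses $z$ in $\Delta'$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Given a connected graph $G$ of size $n$ and an integer $g\geq0$, the numbers $a_0(G),\ldots,a_g(G)$ can be computed in time $2^{g^{O(1)}}n^{O(1)}$. In particular, for each fixed orientable surface, the embeddings of a graph in that surface can be counted in polynomial time.
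\end{theorem}

\begin{proof}
Subdivide edges to make $G$ simple. In time $2^{g^{O(1)}}n$ we can find an embedding of genus at most $g$, or decide that there is none~\cite{KMR,Mo99}. In the second case all the numbers are zero.

In the first case we maintain a connected subgraph $H$, with a reference embedding of genus at most $g$, and a truncated power series $\Phi$ such that
\[\Gamma(G;x)\equiv\Phi\cdot\Gamma(H;x)\pmod{x^{g+1}}.\]
Initially $H=G$ and $\Phi=1$. Run the algorithm of Lemma~\ref{disc} on $H$. If it finds a disc, apply Corollary~\ref{prod} to $H$ and this disc. The product over $i\geq1$ involves $O(n)$ non-empty planar graphs, each of treewidth at most $3g+8$ by Lemma~\ref{levels}. Compute it using Theorem~\ref{tw}, multiply $\Phi$ by it, and replace $H$ by $H_{0,g+2}$. The new graph is connected and has fewer vertices, and the restriction of the reference rotation system to it has genus at most $g$.

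After $O(n)$ rounds no disc is found. Then $H$ has treewidth at most $w(g)$, and one more application of Theorem~\ref{tw} finishes the computation. The series $\Phi$ is a product of $O(n^2)$ genus polynomials and their inverses, so the bit length of its coefficients is polynomial in $n$ and $g$.
\end{proof}

Thomassen's theorem shows that the dependence on $g$ cannot be polynomial unless $\mathrm{P}=\mathrm{NP}$. We finish by showing that counting remains hard even when the minimum genus is known to be zero. The proof uses the standard expansion of face counts as traces of matrices (see, for example,~\cite{BN}). It also uses Vertigan's theorem~\cite{Ve}, which implies that the value $T(H;4,4)$ of the Tutte polynomial is \#P-hard to compute for connected plane graphs $H$.

\begin{theorem}\label{hard}
Computing $\Gamma(G;x)$ is \#P-hard, under polynomial-time Turing reductions, for connected planar graphs of maximum degree three.
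\end{theorem}

\begin{proof}
For a cubic graph $G=(V,E)$, let $W(G):=\sum_A3^{c(A)}$, where $A$ ranges over the unions of disjoint cycles, including the empty one, and $c(A)$ is the number of cycles. Let $S_0$ be the $2\times2$ identity matrix and let $S_1,S_2,S_3$ be the Pauli matrices, so that $\sum_a(S_a)_{ij}(S_a)_{kl}=2\delta_{il}\delta_{jk}$. If $\rho$ has $f(\rho)$ faces, then expanding traces gives
\[2^{|E|+f(\rho)}=\sum_{a:E\to\{0,1,2,3\}}\;\prod_{v\in V}\operatorname{tr}\bigl(S_{a(e_1)}S_{a(e_2)}S_{a(e_3)}\bigr),\]
where $(e_1,e_2,e_3)$ is the rotation at $v$. Summed over the two rotations at $v$, the trace is $4$ if one label is $0$ and the other two are equal, and is zero otherwise. Hence $\sum_\rho2^{f(\rho)}=2^{2|V|-|E|}W(G)$. By Euler's formula, $\Gamma(G;x)$ determines $W(G)$.

Let $H$ be a connected plane graph with at least one edge. The boundaries of the discs and bands of its ribbon graph form a connected cubic plane graph $G_0$. It has a 4-cycle for each edge of $H$, and one further edge, which we call an \emph{arc}, for each of the $m$ corners of $H$. Form $G_l$ by inserting $l$ digons in series in every arc. A digon contributes a factor $2$ to $W$ if its arc is used, and $1+3$ if it is not. So
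\[W(G_l)=\sum_{j=0}^m w_j\,\bigl(2^{j}4^{m-j}\bigr)^l,\]
where $w_j$ is the contribution to $W(G_0)$ of the sets using exactly $j$ arcs. The values for $l=0,\ldots,m$ determine $w_m$ by interpolation.

A union of disjoint cycles that uses every arc contains one of the two perfect matchings of each 4-cycle. It is therefore the boundary of a spanning ribbon subgraph of $H$. If this subgraph has edge set $A$, $k(A)$ components and $f(A)$ faces, then $f(A)=2k(A)+|A|-|V(H)|$. Thus $w_m=\sum_A3^{f(A)}=3\,T(H;4,4)$. The graphs $G_l$ can be made simple by subdivision, and the result follows.
\end{proof}

\end{document}
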